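# The Exact Dimension Threshold for Self-Normalized Gaussian Approximation under a Correlation Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the coordinatewise self-normalized sums of $n$ iid centered vectors in $\mathbb R^d$, with bounded standardized marginal $q$th moments and with correlations at most $1-a$. For every $q>3$, we characterize all sequences $(d_n,a_n)$ along which Gaussian approximation over rectangles holds uniformly. When $a_n\log n\to\infty$, the necessary and sufficient condition is
$$\log d_n=o\Big(n^{1/3}\,a_n^{4/[3(q-2)]}\,\{\log(e/a_n)\}^{2(q-3)/[3(q-2)]}\Big).$$
This closes the interval left open by Su and Zhao (2026), and the threshold lies strictly between their two bounds.

For $2<q\le3$, we show that a small gap has an exponential cost. The threshold for $\log d_n$ is $n^{(q-2)/q}e^{-1/(qa_n)}$, up to a power of $a_n$. This determines the critical gap, including its constant. The proof for $q>3$ bounds the cubic Lindeberg term through log-concavity in the thresholds, a discrete obstacle problem and an entropy estimate for soft-maximum weights.

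## 1. Introduction

A single self-normalized sum is nearly normal far into its tails, even when the observations have few moments. The number of such sums that can be approximated jointly depends on how close to one their correlations may be. This paper determines that dependence.

Take iid centered vectors $X_1,\dots,X_n$ in $\mathbb R^d$ with unit variances, marginal $q$th moments at most $K$, and correlations $R_{jk}\le1-a$ for $j\ne k$. The statistic
$$T_{n,j}=\frac{\sum_{i\le n}X_{ij}}{(\sum_{i\le n}X_{ij}^2)^{1/2}},\qquad j\le d,\qquad 0/0=0,$$
is compared with $N(0,R)$ over rectangles. For $q\ge3$, Su and Zhao (2026) settled the two extreme regimes. The condition for uniform approximation is $d=o(n^{(q-2)/2})$ if $a\log n$ stays bounded, and $\log d=o(n^{1/3})$ if $a$ is fixed. Between these regimes, and for $q>3$, they found the power of $a$ in the threshold and left its logarithmic factor open.

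Put $\ell=\log(e/a)$ and
$$D_q(n,a)=\begin{cases}n^{1/3}\,a^{4/[3(q-2)]}\,\ell^{\,2(q-3)/[3(q-2)]},&q>3,\\[2pt] n^{(q-2)/q}\,e^{-1/(qa)},&2<q\le3.\end{cases}\tag{1.1}$$
Suppose $a\log n\to\infty$. For $q>3$, we prove that approximation holds exactly when $\log d=o(D_q)$. For $2<q\le3$, we prove that the threshold lies between $a^3D_q$ and $a^{-3}D_q$. The dependence on the gap therefore changes abruptly at $q=3$.

The two scales have different causes. Write $L=\log d$. A skewed perturbation with variance $\delta$ may have jumps of size $B\asymp\delta^{-1/(q-2)}$. If such perturbations decide among $e^r$ almost tied coordinates, their skewness moves the maximum by about $Br/\sqrt n$, while the maximum may fluctuate by only $L^{-1/2}$. The extremal choice permitted by the gap turns out to be $r\asymp L/\ell$ and $\delta\asymp a^2/\ell$. This gives the first line of (1.1).

For $q\le3$, single large observations matter more. An observation of size $\sqrt{n/L}$ occurs in a given coordinate with probability up to $n^{1-q/2}L^{q/2}$, and it can raise $T_{n,j}^2/2$ by $1/2$. About $e^{1/(2a)}$ coordinates can be that close to their thresholds. This gives the second line.

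### 1.1 Related work

**Self-normalized sums.** The closest work is Su and Zhao (2026), which also reviews the earlier literature. For $q>3$, their Theorems 4.1 and 4.2 give a sufficient and a necessary condition of the form $\log d=o(n^{1/3}a^{4/[3(q-2)]}\psi)$. Table 1 lists the factors $\psi$. Their results do not locate the threshold for $q\le3$ when $a\to0$ and $a\log n\to\infty$. Relative-error approximations under a fixed gap or arbitrary correlations are studied in the preprint arXiv:2612.11551.

*Table 1. The logarithmic factor $\psi$.*

| | $3<q\le4$ | $q>4$ |
|---|---|---|
| Su and Zhao, sufficient | $(\ell/\log\ell)^{2(q-3)/[3(q-2)]}$ | $(\ell/\log\ell)^{2/[3(q-2)]}$ |
| Su and Zhao, necessary | $\ell$ | $\ell^{2(q-1)/[3(q-2)]}$ |
| Theorem 2.1, necessary and sufficient | $\ell^{2(q-3)/[3(q-2)]}$ | $\ell^{2(q-3)/[3(q-2)]}$ |

**Comparison methods.** Gao and Zhang (2026) and Chernozhukov, Chetverikov, Kato and Koike (2026) treat ordinary sums with arbitrary covariance, under light tails or moment bounds on the largest coordinate. We use the two-stage moment matching of Gao and Zhang. These papers, and Lemma 4.5 of Su and Zhao, bound the cubic term by Gaussian integration by parts and matrix estimates that do not depend on the rank. Our Lemma 4.2 is a counterpart that differentiates in the thresholds. It therefore applies in directions outside the range of the covariance, and such directions appear when the observations are truncated.

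**Near-maximizers.** Ota (2026) gives sharp bounds for the diameter of the near-maximizing set of a shifted Gaussian process. We need its entropy. Su and Zhao (2026, Lemma 4.6) bound the logarithm of its cardinality by a Gaussian change of variables, losing a factor $\log\ell$. Our Lemma 4.1 uses the same idea and avoids that loss.

### 1.2 Proof outline

**The cubic term.** After truncation, the error in a Lindeberg comparison is governed by the third derivative of the expected Gaussian soft maximum. Its second derivative defines a reversible Markov generator $\mathcal A$ on the coordinates. Prékopa's theorem bounds the third derivative in directions $x,y,z$ by $2\|x\|_\infty\|\mathcal Ay\|\|\mathcal Az\|$. To use this bound, we must split an observation into a bounded part and a remainder on which $\mathcal A$ is small. Ordinary truncation need not achieve this, so we take the remainder to be the solution of a double obstacle problem.

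**Large observations.** These are restored last, using a weighted count of Gaussian coordinates near their thresholds. For $q\le3$, we need the count with its exact exponential rate $1/a$.

**Lower bounds.** For $q>3$, we keep the binomial coupling of Su and Zhao (2026, Section 4.2) and change the geometry. Their spherical net is replaced by a separated set of sparse vectors. Each direction is then the best of about $1/a$ candidates, which reduces both the curvature and the fluctuation of the maximum by a factor $\sqrt\ell$.

Section 2 states the results and Section 3 proves them. The proofs use the cubic estimate of Section 4, the constructions of Section 5 and the Gaussian estimates of Section 6.

## 2. Main results

### 2.1 The model

For $q>2$, $K>1$, $d\ge2$ and $a\in[0,1]$, consider all laws on $\mathbb R^d$ with
$$\mathbb EX_j=0,\qquad \mathbb EX_j^2=1,\qquad \mathbb E|X_j|^q\le K,\qquad R_{jk}=\mathbb EX_jX_k\le1-a\quad(j\ne k).$$
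Let $G\sim N(0,R)$, where $R$ may be singular. Define $\Delta_n(d,a)$ as the supremum of $|\mathbb P(T_n\in A)-\mathbb P(G\in A)|$ over these laws and over closed rectangles $A$, bounded or not.

This quantity is nonincreasing in $a$. It is nondecreasing in $d$, because independent symmetric signs can be appended and left unconstrained. Constants $c,C$ may depend on $q,K$ and on auxiliary parameters that are held fixed. We often omit the subscript $n$.

### 2.2 A complete criterion for $q>3$

**Theorem 2.1.** *Fix $q>3$ and $K>1$. For arbitrary deterministic sequences $d_n\ge2$ and $a_n\in[0,1]$,*
$$\Delta_n(d_n,a_n)\to0\iff\min\left\{\frac{d_n}{n^{(q-2)/2}},\ \ \frac1{a_n\log n}+\frac{\log d_n}{D_q(n,a_n)}\right\}\to0,\tag{2.1}$$
*where the second entry is $+\infty$ if $a_n=0$. In particular, if $a_n\log n\to\infty$, then*
$$\Delta_n(d_n,a_n)\to0\iff\log d_n=o\{D_q(n,a_n)\}.\tag{2.2}$$
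*If, in addition, $a_n\to0$ and $\log d_n/D_q(n,a_n)\to\infty$, the error tends to one.*

### 2.3 An exponential loss for $2<q\le3$

**Theorem 2.2.** *Fix $2<q\le3$ and $K>1$. If $a_n\log n=O(1)$, then $\Delta_n(d_n,a_n)\to0$ if and only if $d_n=o(n^{(q-2)/2})$. If $a_n\log n\to\infty$, then*
$$\log d_n=o\{a_n^3D_q(n,a_n)\}\ \Longrightarrow\ \Delta_n(d_n,a_n)\to0\ \Longrightarrow\ \log d_n=o\{a_n^{-3}D_q(n,a_n)\}.\tag{2.3}$$

We do not determine the power of $a_n$ in (2.3). It does not affect the critical gap to first order.

**Corollary 2.1.** *Fix $2<q\le3$ and $K>1$.*

*(i) For $0<\gamma<(q-2)/q$, we have $\Delta_n(\lfloor e^{n^\gamma}\rfloor,a_n)\to0$ if and only if $a_n\log n\to\infty$.*

*(ii) Let $\log d_n=n^{(q-2)/q}e^{-s_n}$, where $s_n\to\infty$ and $s_n=o(\log n)$. The error tends to zero if $\liminf qa_ns_n>1$, and to one if $\limsup qa_ns_n<1$.*

For example, with three moments and $\log d=n^{1/3}/\log n$, the error passes from one to zero at $a\sim1/(3\log\log n)$. At $q=3$, part (i) and the first assertion of Theorem 2.2 are due to Su and Zhao.

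## 3. Proofs of the main results

### 3.1 Reduction to an upper bound and three constructions

We use two consequences of Su and Zhao (2026, Theorems 2.1, 2.2 and 6.1). For every $q>2$,
$$d=o(n^{(q-2)/2})\Rightarrow\Delta_n(d,0)\to0,\qquad \Delta_n(d,1)\to0\Rightarrow\log d=o\big(n^{\min\{1/3,\,(q-2)/q\}}\big).\tag{3.1}$$
For $q>3$, put
$$B_*=(\ell/a^2)^{1/(q-2)},\qquad\kappa=B_*/\ell,\qquad\text{so that}\quad D_q^{3/2}=\sqrt n/\kappa.\tag{3.2}$$
Note that $\kappa^{q-2}\ge c/a$.

**Proposition 3.1.** *Let $q>2$, $L=\log(2nd)$, $\tau=a\sqrt{n/L}$ and $\theta_n=n\tau^{-q}$. Suppose that $a\log n\to\infty$ and $\theta_ne^{1/(2a)}/a\to0$. If $q>3$, suppose also that $\kappa L^{3/2}/\sqrt n\to0$. Then $\Delta_n(d,a)\to0$.*

*Proof of Theorems 2.1 and 2.2.* By passing to subsequences, we may assume that $a\log n$ is bounded or tends to infinity. In the first case, (3.1) and Proposition 5.3 give the criterion $d=o(n^{(q-2)/2})$.

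In the second case, $1/a$ and $e^{1/a}$ are $n^{o(1)}$. Hence $\log n=o(a^3D_q)$, and (2.1) reduces to (2.2). If $q>3$ and $\log d=o(D_q)$, then $\kappa L^{3/2}/\sqrt n\to0$ and $\theta_n\le n^{1-q/3+o(1)}$. If $q\le3$ and $\log d=o(a^3D_q)$, then $\theta_n=o(a^{q/2}e^{-1/(2a)})$. Proposition 3.1 gives sufficiency in both ranges.

Necessity follows from (3.1) along subsequences where $a$ is bounded below, and from Propositions 5.1 and 5.2 along subsequences where $a\to0$. Proposition 5.1 also gives the convergence to one. ∎

*Proof of Corollary 2.1.* Part (i) and the first half of (ii) follow from Theorem 2.2. For the second half, increase $a_n$ to $(1-\varepsilon)/(qs_n)$ with a small fixed $\varepsilon>0$, and apply Proposition 5.2. ∎

The rest of this section proves Proposition 3.1. Its hypotheses imply $L=o(n^{1/3})$, $\tau\to\infty$ and, eventually, $L\ge\ell$.

A rectangle is an orthant $\{x\le b\}$ in $m\le2d$ signed coordinates. These form two classes according to their signs, and correlations within a class are at most $1-a$. From now on, $X$, $T$ and $G$ denote the signed vectors, and $M_b(x)=\max_j(x_j-b_j)$. All estimates are uniform in the law and in $b$. Put
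$$\tilde X_{ij}=X_{ij}\mathbf 1\{|X_{ij}|\le\tau\},\quad W=\frac1{\sqrt n}\sum_i\tilde X_i,\quad V_j=\frac1n\sum_i\tilde X_{ij}^2,\quad\tilde T_j=\frac{W_j}{\sqrt{V_j}},$$
and let $N_j=\#\{i:|X_{ij}|>\tau\}$.

### 3.2 Gaussian approximation for the truncated sum

Define $F_\beta(x)=\beta^{-1}\log\sum_je^{\beta x_j}$ and $w_j(x)=w_j^\beta(x)=\partial_jF_\beta(x)$. The map $\beta\mapsto\beta F_\beta(x)$ is convex, with derivative $\sum_jw_jx_j\le\max x$. Therefore
$$0\le F_\beta-\max x\le2(F_\beta-F_{2\beta}),\qquad \max x-\sum_jw_jx_j\le F_{\beta/2}-\max x.\tag{3.3}$$
The $k$th derivative of $F_\beta$ is $\beta^{k-1}$ times a joint cumulant under the weights $w_j$. Thus, for $k\le4$,
$$\sum_{j_1,\dots,j_k}|\partial_{j_1\cdots j_k}F_\beta|\le C\beta^{k-1},\qquad|\nabla^kF_\beta[y,\dots,y]|\le C\beta^{k-1}\sum_jw_j|y_j|^k.\tag{3.4}$$
Jensen's inequality gives
$$w_j(x+y)\le w_j(x)\exp\Big\{\beta|y_j|+\beta\sum_kw_k(x)|y_k|\Big\}.\tag{3.5}$$

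Fix $\Lambda\ge20$ and take $\beta=\Lambda\sqrt L/a=\Lambda\sqrt n/\tau$. In this subsection, the vectors may have one additional coordinate that is identically zero. We claim that, uniformly in $u$,
$$\mathbb EF_\beta(u+W)-\mathbb EF_\beta(u+G)=o(L^{-1/2}).\tag{3.6}$$

Let $G_i$ be independent copies of $G$. If $q\le3$, replace the rows $\tilde X_i$ by $G_i$ one at a time, expanding to order $k_0=2$. If $q>3$, expand to order $k_0=3$ and use two stages, as in Gao and Zhang (2026). First replace each $\tilde X_i$ by
$$\hat X_i=2I_i\tilde X_i+G_i/\sqrt2,$$
with independent $I_i\sim\operatorname{Bernoulli}(1/8)$. Then replace each $\hat X_i$ by $G_i$.

By Hölder's inequality, the mixed moments of order $k\le k_0$ of $\tilde X_i$ and $\hat X_i$ differ from those of $X_i$ by $O(\tau^{k-q})$. By (3.4), these differences contribute in total at most
$$C\sum_{k\le k_0}n^{1-k/2}\beta^{k-1}\tau^{k-q}\le C\theta_n/\beta.$$

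For the Taylor remainders, apply (3.5) at the sum of the other rows, whose weights are independent of the incoming row. The exponential factor is at most $\exp\{4\Lambda+|G_{ij}|+\sum_kw_k|G_{ik}|\}$. This bound is independent of $\tilde X_i$ and has bounded moments. With $k=k_0+1$, the remainders therefore total at most
$$Cn^{1-k/2}\beta^{k-1}\big(1+\max_j\mathbb E|\tilde X_{1j}|^k\big)\le C\beta^{-1}n\tau^{-\min(q,k)}=o(\beta^{-1}).$$

This proves (3.6) for $q\le3$. For $q>3$, the cubic term of the second stage remains. At each step, the normalized sum of the other rows contains an independent Gaussian component distributed as $\sigma G$, with $1/2\le\sigma\le1$. Condition on the non-Gaussian part and write $F_\beta(x)=\sigma F_{\sigma\beta}(x/\sigma)$. Proposition 4.1 bounds the total cubic contribution by $C\kappa L/\sqrt n=o(L^{-1/2})$. This proves (3.6).

By (6.5), $\mathbb E(F_\beta-\max)(u+G)\le6/\beta$. Using (3.3), and (3.6) at $\beta$ and $2\beta$, we get
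$$\mathbb E(F_\beta-\max)(u+W)\le12/\beta+o(L^{-1/2}).\tag{3.7}$$
Let $n\to\infty$ and then $\Lambda\to\infty$. Because the zero coordinate is allowed,
$$\sup_b\big|\mathbb E\,M_b(W)_+-\mathbb E\,M_b(G)_+\big|=o(L^{-1/2}).$$
For any integrable $M$ and $h>0$, the quotient $h^{-1}\{\mathbb EM_+-\mathbb E(M-h)_+\}$ lies between $\mathbb P(M>h)$ and $\mathbb P(M>0)$. Take $h=\varepsilon/\sqrt L$, apply Nazarov's inequality (6.1), and let $\varepsilon\downarrow0$. This yields
$$\sup_b|\mathbb P(W\le b)-\mathbb P(G\le b)|\to0.\tag{3.8}$$

### 3.3 The random denominators

With probability tending to one,
$$\max_j|W_j|\le C\sqrt L,\qquad\min_jV_j\ge1/2.\tag{3.9}$$
The first bound is Bernstein's inequality. For the second, truncate at a constant that retains three quarters of each variance and use Hoeffding's inequality. On the event (3.9), $|\tilde T_j-W_j|\le C_0\sqrt L\,|V_j-1|$ for a constant $C_0$.

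Let $\tau_0=\kappa$ if $q>3$, and $\tau_0=0$ otherwise. Put
$$S_{ij}=X_{ij}^2\mathbf 1\{\tau_0<|X_{ij}|\le\tau\},\qquad\zeta_{ij}=\frac{C_0\sqrt L}{n}(S_{ij}-\mathbb ES_{ij}),\qquad\epsilon_j=\Big|\sum_i\zeta_{ij}\Big|.$$
By Bernstein's inequality, the centered contribution of the entries at most $\tau_0$ to $V_j$ is $O_P(\tau_0\sqrt{L/n}+\tau_0^2L/n)=o_P(1/L)$, uniformly in $j$. Also $1-\mathbb EV_j\le K\tau^{2-q}=o(1/L)$. Hence
$$\max_j\big(|\tilde T_j-W_j|-\epsilon_j\big)_+=o_P(L^{-1/2}).\tag{3.10}$$

Apply $F_\beta$ to the $2m$-vector $(W-b+\sum_i\zeta_i,\ W-b-\sum_i\zeta_i)$ and remove the $\zeta_i$ one at a time. At step $i$, let $x$ be the part not involving row $i$, and put $y=(\tilde X_i,\tilde X_i)/\sqrt n$ and $z=(\zeta_i,-\zeta_i)$. Then
$$F_\beta(x+y+z)-F_\beta(x+y)=\nabla F_\beta(x)[z]+\int_0^1\!\!\int_0^1\nabla^2F_\beta\big(x+s(y+tz)\big)[y+tz,z]\,ds\,dt.$$
The linear term has mean zero. Since $|\zeta_{ik}|\le C(1+|\tilde X_{ik}|)/\sqrt n\le C/\beta$, the weights along the path are at most a constant times those at $x$. The total change in expectation is thus at most $C\beta\eta\sqrt{L/n}$, where
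$$\eta=\max_{j,k}\mathbb E\,S_{1j}(1+|\tilde X_{1k}|).$$
For $q>3$, Hölder's inequality gives $\eta\le C\kappa^{3-q}\le Ca\kappa$, and the change is at most $C\kappa L/\sqrt n$. For $q\le3$, we have $\eta\le C\tau^{3-q}$, and the change is at most $C\theta_n/\sqrt L$. In both cases,
$$\mathbb E\{F_\beta(W-b+\epsilon)-F_\beta(W-b)\}\le\beta^{-1}\log2+o(L^{-1/2}).\tag{3.11}$$
As $\Lambda$ is arbitrary, (3.7), (3.10) and (3.11) give $M_b(\tilde T)\le M_b(W)+o_P(L^{-1/2})$.

For the reverse inequality, take $\Lambda\ge40$ and draw an index $J$ with probabilities $w_j(W-b)$. By (3.3), (3.7), (3.11) and the convexity of $F_\beta$,
$$\mathbb E\{M_b(W)-(W_J-b_J)+\epsilon_J\}\le25/\beta+o(L^{-1/2}).$$
Deleting one row changes each weight by a factor at most $e^{2\Lambda}$, so $\mathbb EN_J\le Ke^{2\Lambda}\theta_n\to0$. On $\{N_J=0\}$ we have $T_J=\tilde T_J$. Therefore both $M_b(T)$ and $M_b(\tilde T)$ are at least $M_b(W)-o_P(L^{-1/2})$. With (3.8) and (6.1), this proves
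$$\sup_b|\mathbb P(\tilde T\le b)-\mathbb P(G\le b)|\to0,\qquad\sup_b\mathbb P(T\le b,\ \tilde T\not\le b)\to0.\tag{3.12}$$
The same proof applies to any subvector, with $L$ and $\tau$ unchanged.

### 3.4 Restoring the large observations

It remains to show that $\mathbb P(\tilde T\le b,\ T\not\le b)\to0$. By (3.12), we may assume that $\mathbb P(G\le b)\ge\varepsilon$ for a fixed $\varepsilon>0$. For an index set $\mathcal J$ and $1\le\lambda=O(1/a)$, define
$$u_j(x)=\exp\{\lambda(x_{j,+}^2-b_{j,+}^2)/2\},\qquad U(x)=\sum_{j\in\mathcal J}u_j(x).\tag{3.13}$$
We claim that, for every $A\ge1$,
$$\begin{aligned}&\mathbb P(\tilde T\le b,\ T_j>b_j\text{ for some }j\in\mathcal J)\\&\qquad\le2\,\mathbb E\big[\mathbf 1\{G\le b\}\min\{1,U(G)/A\}\big]+CAe^{\lambda/2}\theta_n+o(1).\end{aligned}\tag{3.14}$$

The function $\mathbf 1\{x\le b\}e^{-U(x)/A}$ is a product of nonincreasing, left-continuous, $[0,1]$-valued functions of the coordinates. It is therefore a mixture of orthant indicators, and (3.12) applies to it. Since $\mathbf 1\{U>A\}\le2(1-e^{-U/A})$, the first term in (3.14) bounds $\mathbb P\{\tilde T\le b,\ U(\tilde T)>A\}$ up to $o(1)$.

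As in Su and Zhao (2026), Cauchy–Schwarz gives $T_{j,+}^2\le\tilde T_{j,+}^2+N_j$. If $\tilde T_j\le b_j<T_j$, then $N_j\ge1$ and $u_j(\tilde T)e^{\lambda N_j/2}\ge1$. When also $U(\tilde T)\le A$, it follows that
$$\Xi:=\log\frac{\sum_{j\in\mathcal J}u_j(\tilde T)e^{\lambda N_j/2}}{U(\tilde T)}\ge\frac cA.$$
Write $\chi_{ij}=\mathbf 1\{|X_{ij}|>\tau\}$. Telescoping over the rows gives
$$0\le\Xi\le e^{\lambda/2}\sum_i\sum_{j\in\mathcal J}\omega_{ij}\chi_{ij},\qquad\omega_{ij}\propto u_j(\tilde T)\exp\Big(\frac\lambda2\sum_{i'<i}\chi_{i'j}\Big),\qquad\sum_{j\in\mathcal J}\omega_{ij}=1.$$
On the event (3.9), deleting row $i$ changes $\tilde T_j$ by $O(a/\sqrt L)$, and hence changes $\lambda\tilde T_{j,+}^2$ by $O(1)$. So $\omega_{ij}$ is at most a constant times the weight computed without row $i$, which is independent of $\chi_{ij}$. The expectation of $\Xi$ on (3.9) is therefore at most $Ce^{\lambda/2}\theta_n$. Markov's inequality proves (3.14).

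Suppose first that $\theta_n\le n^{-c_0}$ for some $c_0>0$, as is always the case for $q>3$. Let $\mathcal J$ contain all indices, and take $\lambda=\Lambda/a$ and $A=n^{c_0/2}$. By Lemma 6.2(i), the upper limit of (3.14) is at most $C_\varepsilon/(c_0\Lambda)$. Letting $\Lambda\to\infty$ proves Proposition 3.1 in this case.

In the general case with $q\le3$, take $\mathcal J=\{j:b_j\ge\log^5n\}$ and $\lambda=1/a+16$. Choose $A$ so that $aA\to\infty$ and $A\theta_ne^{1/(2a)}\to0$. By Lemma 6.2(ii), the bound (3.14) tends to zero.

By (6.6), at most $\exp(\log^{12}n)$ indices lie outside $\mathcal J$. The case already proved applies to that subvector. Together with (3.12), it shows that its orthant probabilities under $T$ and $\tilde T$ differ by $o(1)$. Crossings in one direction have probability $o(1)$ by (3.12), and hence so do crossings in the other. This completes the proof of Proposition 3.1. ∎

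## 4. The cubic term

In this section, $X\in\mathbb R^m$ is centered, with $\mathbb EX_j^2\le1$ and $\mathbb E|X_j|^q\le K$. The indices form at most three classes, and $\mathbb E(X_j-X_k)^2\ge2a$ for distinct indices in the same class. The third class accommodates the zero coordinate of Section 3.2.

Let $v_j$ denote $X_j$ as an element of $L^2$. Write $G_j=\langle v_j,Z\rangle$, where $Z$ is standard Gaussian in a finite-dimensional subspace containing the $v_j$. Fix $u\in\mathbb R^m$ and $L\ge\max\{\log(em),\ell\}$, and put $r=L/\ell$.

**Proposition 4.1.** *Let $q>3$, $\sqrt L/a\le\beta\le\Lambda\sqrt L/a$ and $f(u)=\mathbb EF_\beta(u+G)$. Then*
$$\mathbb E\big|\nabla^3f(u)[X,X,X]\big|\le C_{q,K,\Lambda}\,B_*r=C_{q,K,\Lambda}\,\kappa L.$$

### 4.1 The entropy of the soft-maximum weights

Write $H(w)=\sum_jw_j\log(1/w_j)$.

**Lemma 4.1.** *If $h\ge1$ and $\beta'=\sqrt L/(ah)$, then $\mathbb EH(w^{\beta'}(u+G))\le Cr\log(2h)$, with an absolute constant $C$.*

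*Proof.* Since $H\le L$, we may assume $h\le a^{-1/6}$. Let $\bar v$ and $\Sigma$ be the mean and covariance of the $v_j$ under the weights $w=w^{\beta'}(u+G)$. As a function of $Z$, the soft maximum has gradient $\bar v$ and Hessian $\beta'\Sigma$. Integration by parts gives $\beta'\mathbb E\operatorname{tr}\Sigma=\mathbb E\langle Z,\bar v\rangle\le\sqrt{2L}$. Thus
$$\mathbb E\operatorname{tr}\Sigma\le\sqrt2\,ah.\tag{4.1}$$

Put $t^2=L/(ah\ell)$. For each $j$, the map $Z\mapsto Z+t(\bar v-v_j)$ is the gradient of a strongly convex function, so it is injective. A change of variables gives
$$\mathbb E\Big[\det(I+t\beta'\Sigma)\exp\big\{-t\langle Z,\bar v-v_j\rangle-t^2|\bar v-v_j|^2/2\big\}\Big]\le1.$$
Sum over $j$, and use $\sum_je^{x_j}\ge\exp\sum_jw_jx_j$. The linear terms cancel, leaving
$$\mathbb E\big[\det(I+t\beta'\Sigma)\,e^{-t^2\operatorname{tr}\Sigma/2}\big]\le e^L.$$
By Markov's inequality and (4.1), $\log\det(I+t\beta'\Sigma)\le3L$ outside an event of probability $C/\ell$. That event contributes at most $Cr$ to $\mathbb EH$.

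Let $k$ be the number of eigenvalues of $\Sigma$ above $a/L$, and let $\vartheta$ be the sum of the other eigenvalues. We have $t\beta'a/L\ge a^{-1/4}\ell^{-1/2}$, so $\log(1+t\beta'a/L)\ge c\ell$. Outside the exceptional event, concavity of the logarithm gives
$$k+L\vartheta/a\le Cr.\tag{4.2}$$

Let $\Pi$ project onto the $k$ leading eigenvectors. Call $j$ regular if $|(I-\Pi)(v_j-\bar v)|^2\le a/8$. The other indices have total weight at most $8\vartheta/a$. Within a class, the regular points $\Pi v_j$ are $\sqrt a$-separated.

Put $i_j=1+\lfloor|\Pi(v_j-\bar v)|/\sqrt a\rfloor$. By comparison of volumes, at most $3(2i+1)^k$ regular indices have $i_j=i$. Give mass $(2i_j+1)^{-k-3}$ to each regular index and mass $1/(2m)$ to each other index. These masses sum to at most one. Gibbs' inequality and Jensen's inequality now give
$$H(w)\le(k+3)\log\big(3+2\sqrt{\operatorname{tr}\Sigma/a}\big)+8L\vartheta/a.$$
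Insert (4.2), take expectations, and use (4.1). ∎

### 4.2 Log-concavity in the intercepts

Now let $\beta$ be as in Proposition 4.1. Put $w=w^\beta(u+G)$ and $p_j=\mathbb Ew_j=\partial_jf(u)$. Define
$$Q_{jk}=\frac{\mathbb Ew_jw_k}{p_j},\qquad\mathcal A=\beta(I-Q),\qquad\langle y,z\rangle_p=\sum_jp_jy_jz_j,$$
and let $\|\cdot\|$ be the norm of this inner product. The matrix $Q$ is a Markov kernel, reversible for $p$, and $\langle y,Qy\rangle_p=\mathbb E(\sum_jw_jy_j)^2$. Thus $\mathcal A$ is self-adjoint with spectrum in $[0,\beta]$. Moreover, $(\mathcal Ay)_j\ge0$ whenever $y$ attains its maximum at $j$.

**Lemma 4.2.** *For all $x,y,z\in\mathbb R^m$,*
$$|\nabla^3f(u)[x,y,z]|\le2\|x\|_\infty\|\mathcal Ay\|\,\|\mathcal Az\|.$$

*Proof.* Each weight is a log-concave function of its argument. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $p_j$ is log-concave in $u$. Hence $\rho_j=-\nabla^2\log p_j$ is positive semidefinite. Differentiation gives $\nabla\log p_j[y]=(\mathcal Ay)_j$, and so
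$$\nabla^3f[x,y,z]=\sum_jx_j\nabla^2p_j[y,z]=\sum_jp_jx_j\big\{(\mathcal Ay)_j(\mathcal Az)_j-\rho_j[y,z]\big\}.$$
Since $\sum_jp_j\equiv1$, this expression vanishes for $x=(1,\dots,1)$. Therefore $\sum_jp_j\rho_j[y,y]=\|\mathcal Ay\|^2$. Apply Cauchy–Schwarz to each of the two terms. ∎

The next lemma shows that rare events carry little of $\mathcal AX$.

**Lemma 4.3.** *For any events $E_1,\dots,E_m$ determined by $X$, and any $h\ge1$,*
$$\sum_jp_j\mathbb E\big[(\mathcal AX)_j^2\mathbf 1_{E_j}\big]\le Cr\log(2h)+\frac{CL}{a^2h^2}\Big(\sum_jp_j\mathbb P(E_j)\Big)^{1-2/q}.$$

*Proof.* Regard $e_j=(\mathcal AX)_j\mathbf 1_{E_j}$ as an element of $L^2$, and enlarge the Gaussian space to contain it. The left side is $\sum_jp_j|e_j|^2$. Integration by parts gives $\mathbb E[w_jZ]=\beta p_j(v_j-\sum_kQ_{jk}v_k)$, so
$$\mathbb E\sum_jw_j\langle Z,e_j\rangle=\sum_jp_j|e_j|^2.\tag{4.3}$$
By Hölder's inequality, $|\langle e_j,v_k\rangle|\le\sqrt{\delta_j}\,|e_j|$ for every $k$, where $\delta_j=K^{2/q}\mathbb P(E_j)^{1-2/q}$.

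Let $w'$ be the weights at $\beta'=\sqrt L/(ah)\le\beta$. Translating $Z$ by $e_j$ multiplies $w'_j$ by at most $\exp(2\beta'\sqrt{\delta_j}|e_j|)$. The Gaussian translation formula therefore gives
$$\mathbb E\sum_jw_j'e^{\phi_j}\le1,\qquad\phi_j=\langle Z,e_j\rangle-|e_j|^2/2-2\beta'\sqrt{\delta_j}\,|e_j|.$$
By Jensen's inequality,
$$0\ge\mathbb E\log\sum_jw_j'e^{\phi_j}\ge\mathbb E\sum_jw_j(\phi_j+\log w_j').$$
The average $\sum_jw_j^\beta(x)x_j$ increases with $\beta$, so $-\sum_jw_j\log w_j'\le H(w')$. Using (4.3), we obtain
$$\sum_jp_j\big(|e_j|^2/2-2\beta'\sqrt{\delta_j}\,|e_j|\big)\le\mathbb EH(w').$$
Hence $\sum_jp_j|e_j|^2\le4\mathbb EH(w')+16\beta'^2\sum_jp_j\delta_j$. Lemma 4.1 and the concavity of $s\mapsto s^{1-2/q}$ finish the proof. ∎

### 4.3 Truncation by an obstacle problem

**Lemma 4.4.** *For every $0<B\le B_*$, there is a function $Y$ of $X$ such that*
$$\|X-Y\|_\infty\le B,\qquad\mathbb E\|\mathcal AY\|^2\le Cr\log(2B_*/B).$$

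*Proof.* Put $h=(B_*/B)^{q-2}$ and $\alpha=\beta/h$. Then
$$B^{2-q}=ha^2/\ell,\qquad\beta^2B^{2-q}\le\Lambda^2hr.\tag{4.4}$$
Let $Y$ minimize $\langle y,\mathcal Ay\rangle_p+\alpha\|y\|^2$ subject to $\|X-y\|_\infty\le B$. The minimizer is unique and continuous in $X$. Comparison with the admissible vector $(X_j\mathbf 1\{|X_j|>B\})_j$ gives
$$\mathbb E\|Y\|^2\le2hKB^{2-q}.\tag{4.5}$$

Let $E_j=\{|X_j-Y_j|=B\}$. Outside $E_j$, optimality gives $(\mathcal AY)_j=-\alpha Y_j$. If $Y_j=X_j-B$, it gives $(\mathcal AY)_j\ge-\alpha Y_j$. In that case $X-Y$ attains its maximum at $j$, so also $(\mathcal AY)_j\le(\mathcal AX)_j$. Both inequalities are reversed if $Y_j=X_j+B$. Thus
$$(\mathcal AY)_j^2\le(\mathcal AX)_j^2\mathbf 1_{E_j}+\alpha^2Y_j^2.\tag{4.6}$$
This is a finite-state form of the inequality of Lewy and Stampacchia (1970); see Servadei and Valdinoci (2013) for nonlocal operators.

By (4.4) and (4.5), $\alpha^2\mathbb E\|Y\|^2\le Cr$. On $E_j$, either $|X_j|\ge B/2$ or $|Y_j|\ge B/2$. Markov's inequality and (4.5) give $\sum_jp_j\mathbb P(E_j)\le ChB^{-q}$, whence
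$$\Big(\sum_jp_j\mathbb P(E_j)\Big)^{1-2/q}\le ChB^{2-q}=Ch^2a^2/\ell.$$
Lemma 4.3 bounds the contribution of the first term in (4.6) by $Cr\log(2h)$. ∎

*Proof of Proposition 4.1.* Put $Y^0_j=X_j\mathbf 1\{|X_j|>B_*\}$. Then $\|X-Y^0\|_\infty\le B_*$. By (3.4) and (4.4),
$$\mathbb E\|\mathcal AY^0\|^2\le K\beta^2B_*^{2-q}\le Cr,\qquad\mathbb E|\nabla^3f[Y^0,Y^0,Y^0]|\le C\beta^2B_*^{3-q}\le CB_*r.$$
For $k\ge1$, let $Y^k$ be given by Lemma 4.4 with $B=2^{-k}B_*$. Then $Y^k\to X$ and $\|Y^{k+1}-Y^k\|_\infty\le2^{1-k}B_*$. By symmetry,
$$\nabla^3f[y,y,y]-\nabla^3f[z,z,z]=\nabla^3f[y-z,y,y]+\nabla^3f[y-z,y,z]+\nabla^3f[y-z,z,z].$$
Take $y=Y^{k+1}$ and $z=Y^k$. Lemmas 4.2 and 4.4 bound the expected absolute value of this difference by $C2^{-k}(k+1)B_*r$. Summing over $k\ge0$ proves the proposition. ∎

## 5. Lower bounds

### 5.1 A sparse construction for $q>3$

**Proposition 5.1.** *Let $q>3$, $a\to0$ and $a\log n\to\infty$. If $\liminf\log d/D_q>0$, then $\liminf\Delta_n(d,a)>0$. If $\log d/D_q\to\infty$, then $\Delta_n(d,a)\to1$.*

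*Proof.* Fix $\gamma>0$, and put $L=\gamma D_q=n^{1/3+o(1)}$ and $r=\lfloor L/\ell\rfloor$. No constant below depends on $\gamma$. Set
$$k=\lceil1/a\rceil,\qquad\nu=\Phi^{-1}(1-1/k)\sim\sqrt{2\ell}.$$
Choose $h\sim C_1\sqrt a$ with $1/h$ an integer. The large constant $C_1$ is fixed later.

*The index set.* A state is a sequence $x=(l_p,s_p)_{p\le r}$ with $l_p\in\{1,\dots,k\}$ and $s_p\in\{1,1+h,\dots,2\}$. There are at most $e^{CL}$ states. With $(e_{pl})$ the standard basis of $\mathbb R^{rk}$, define
$$v_x=\frac1{\sqrt r}\sum_ps_pe_{pl_p},\qquad c_x=\frac1{\sqrt r}\sum_p\Big(\nu s_p+\frac{s_p^2}{2\nu}\Big).$$
Then $1\le|v_x|\le2$.

A *cube* is obtained by fixing all the $l_p$ and allowing each $s_p$ either one value or two consecutive values, with two values for at least $r/10$ positions. There are at most $e^{CL}$ cubes. We claim that some set $\mathcal C$ of states satisfies
$$|v_x-v_{x'}|>h/100\quad(x\ne x'\text{ in }\mathcal C),\qquad|\mathcal C\cap\mathcal Q|\ge e^{r/20}\quad\text{for every cube }\mathcal Q.\tag{5.1}$$

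For each $x$ and large $n$,
$$\sum_{x'}e^{-10r|v_x-v_{x'}|^2/h^2}\le\Big(\sum_{z\in\mathbb Z}e^{-10z^2}+k(1+1/h)e^{-20/h^2}\Big)^r\le e^{r/1000}.$$
So the neighborhood $\{x':|v_x-v_{x'}|\le h/100\}$ has at most $e^{r/500}$ elements. Give the states independent uniform labels, and keep each state that has the smallest label in its neighborhood. The kept states are separated as required.

A greedy choice finds at least $2^{r/10}e^{-2r/500}$ states with disjoint neighborhoods in each cube. These are kept independently, each with probability at least $e^{-r/500}$. The expected number kept thus exceeds $e^{0.06r}$. A Chernoff bound and a union bound over the cubes prove (5.1).

*The law.* Fix small constants $u,\omega>0$, and put
$$\delta=16h^4/\nu^2\asymp a^2/\ell,\qquad B=\omega\delta^{-1/(q-2)}\asymp B_*,\qquad\pi(1-\pi)=\delta/B^2,\quad\pi<1/2.$$
Both $B$ and $1/\pi$ are $n^{o(1)}$. Let $N\le e^{c_1r}$, where $c_1$ is small and $N$ is chosen below. For $t\le e^L$, $b\le N$ and $x\in\mathcal C$, define
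$$X_{tbx}=\frac{U_t+u\langle v_x,Z_b\rangle+B(I_{bx}-\pi)}{\sigma_x},\qquad\sigma_x^2=1+u^2|v_x|^2+\delta.$$
Here the $U_t$ are symmetric signs, the $Z_b$ are standard Gaussian in $\mathbb R^{rk}$, and the $I_{bx}$ are Bernoulli$(\pi)$. All are independent. The dimension is at most $e^{CL}$.

Since $\pi B^q\to\omega^{q-2}$, Minkowski's inequality gives the moment bound when $u$ and $\omega$ are small. Coordinates with different $t$ have correlation at most $4u^2+\delta\le1/2$. Two coordinates with the same $t$ are the normalizations of $U_t+Y$ and $U_t+Y'$, where $Y$ and $Y'$ are orthogonal to $U_t$, have norms at most one, and are at $L^2$ distance at least $uh/100$. The normalized variables are then at distance at least $uh/200$. Their correlation is at most $1-a$ once $C_1$ is large.

We compare the laws of $M_T=\max(\sigma_xT_{n,tbx}-c_x)$ and $M_G=\max(\sigma_xG_{tbx}-c_x)$. The sublevel sets of these maxima are rectangles. With independent standard normal variables $Z^0_t$ and $Z'_{bx}$,
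$$M_G=\max_tZ_t^0+\max_{b\le N}\Gamma_b,\qquad\Gamma_b=\max_{x\in\mathcal C}\big\{u\langle v_x,Z_b\rangle-c_x+\sqrt\delta\,Z'_{bx}\big\}.$$
In these three maxima we rescale the offsets, using $uc_x$ in place of $c_x$. Thus $\Gamma_b$ is the maximum of $u(\langle v_x,Z_b\rangle-c_x)+\sqrt\delta\,Z'_{bx}$.

*The Gaussian maximizer.* Put $\xi_{bp}=\nu(\max_lZ_{b,pl}-\nu)$. These variables are iid, converge in law to the Gumbel distribution, and have bounded second moments (Pickands, 1968). A union bound gives $\mathbb P(\xi_{bp}>y)\le e^{-y}$ for $y\ge0$. For every state $x$,
$$\langle v_x,Z_b\rangle-c_x\le\Psi_b:=\frac1{\nu\sqrt r}\sum_p\max_{1\le s\le2}\big(s\xi_{bp}-s^2/2\big).$$

The probability that $1<\xi_{bp}<2$ tends to a number above $0.18$. If $c_1$ is small, then with probability tending to one every block $b\le e^{c_1r}$ has at least $r/10$ such positions. At these positions, allow the two endpoints of a grid interval containing $\xi_{bp}$. At the other positions, use the optimal value $s\in\{1,2\}$. Take each $l_p$ to be the maximizing index. This defines a cube on which
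$$\langle v_x,Z_b\rangle-c_x\ge\Psi_b-\frac{h^2\sqrt r}{2\nu}=\Psi_b-\frac{\sqrt{\delta r}}8.$$

The cube is independent of the $Z'_{bx}$ and contains at least $e^{r/20}$ points of $\mathcal C$. One of them has $Z'_{bx}\ge\sqrt r/4$, except with probability $\exp(-e^{cr})$. Hence, with probability tending to one, $\Gamma_b\ge u\Psi_b+\sqrt{\delta r}/8$ in every block. The coordinate attaining $M_G$ must then satisfy the first inequality in
$$\sqrt r/8\le Z'_{bx}\le C\sqrt L.\tag{5.2}$$
The second inequality holds for all coordinates by a union bound.

*The number of blocks.* The exponential tail of $\xi_{bp}$ gives $\max_b\Psi_b\le C\sqrt r/\nu$ with probability tending to one. Chebyshev's inequality gives $\Psi_1\ge-C\sqrt r/\nu$. Also $\sqrt{\delta L}=o(\sqrt r/\nu)$.

Fix $\eta\in(0,1/4]$, and let $y(N)$ be the $\eta$-quantile of $\max_{b\le N}\Gamma_b$. The preceding bounds show that $|y(N)|\le C\sqrt r/\nu$ for all $N\le e^{c_1r}$. Choose an integer $A$ with $\eta^{1/A}\ge1-\eta$. By the pigeonhole principle, some power $N$ of $A$ satisfies $AN\le e^{c_1r}$ and
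$$y(AN)-y(N)\le\frac{C_\eta}{\nu\sqrt r}\le\frac{C_\eta}{\sqrt L}.$$
Use this $N$. By independence, $\mathbb P\{\max_{b\le N}\Gamma_b\le y(AN)\}=\eta^{1/A}$. The variable $\max_tZ_t^0$ also fluctuates on the scale $L^{-1/2}$. Consequently,
$$M_G\text{ lies in a fixed interval of length }C_\eta/\sqrt L\text{ with probability at least }1-3\eta.\tag{5.3}$$

*The coupling.* This step follows Su and Zhao (2026, Section 4.2). Identify the normalized sums of the Gaussian components with the $Z_b$. Use increasing quantile couplings between the sign sums and the $Z_t^0$, and between the counts $J_{bx}=\sum_iI_{ibx}$ and the $Z'_{bx}$. By (6.2), the normalized sign sums differ from the $Z^0_t$ by $O_P(L/\sqrt n)$, uniformly in $t$.

Let $\varsigma^2=n\pi(1-\pi)=n\delta/B^2$. For $z$ in the range (5.2), we have $z^4/(n\pi)\to0$ and $z^3/\varsigma\ge c\gamma^{3/2}/a\to\infty$. By (6.3), uniformly in this range,
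$$\log\frac{\mathbb P(J_{bx}\ge n\pi+\varsigma z+z^2/12)}{1-\Phi(z)}=\Big(\frac1{12}+o(1)\Big)\frac{z^3}\varsigma>0.$$
At the Gaussian maximizer, the quantile coupling therefore gives
$$\frac{B(J_{bx}-n\pi)}{\sqrt n}\ge\sqrt\delta\,Z'_{bx}+\frac{Br}{768\sqrt n}.$$

For the denominators, write $\sigma_xX_{tbx}=S+Y$, where $Y=B(I_{bx}-\pi)$ and $S$ is uniformly subgaussian. Apply Bernstein's inequality separately to $S^2$, $SY$ and $Y^2$. All empirical second moments are then within $O_P\{(1+B\sqrt\delta)\sqrt{L/n}+B^2L/n\}$ of one. All normalized numerators are $O_P(\sqrt L)$. So self-normalization changes each coordinate by at most
$$O_P\big\{(1+B\sqrt\delta)L/\sqrt n+B^2L^{3/2}/n\big\}.$$
This error and the error for the signs are $o_P(Br/\sqrt n)$, because $\ell/B+\ell\sqrt\delta+B\ell\sqrt{L/n}\to0$.

By (3.2), $Br/\sqrt n\asymp\gamma^{3/2}/\sqrt L$. Hence $\mathbb P(M_T\ge M_G+g)\to1$, where $g=c\gamma^{3/2}/\sqrt L$. For every $y$,
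$$\mathbb P(M_G\le y)-\mathbb P(M_T\le y)\ge\mathbb P(y-g<M_G\le y)-o(1).$$
Cover the interval in (5.3) by intervals of length $g$. Whenever $\log d\ge C\gamma D_q$, we obtain
$$\liminf\Delta_n(d,a)\ge\frac{1-3\eta}{\lceil C_\eta\gamma^{-3/2}\rceil}.$$
A small $\gamma$ gives the first assertion. For the second, take $\gamma$ large and then let $\eta\downarrow0$. ∎

### 5.2 Repeated large observations for $2<q\le3$

Both remaining constructions use
$$X_{tj}=\frac{\sqrt{1-a}\,U_t+\sqrt a\,Z_j+A(I_j-\pi)}{\sqrt{1+v}},\qquad\pi=\rho A^{-q},\qquad v=A^2\pi(1-\pi),\tag{5.4}$$
for $t\le m_0$ and $j\le m$. The $U_t$ are symmetric signs, the $Z_j$ are standard normal, and the $I_j$ are Bernoulli$(\pi)$. All are independent. We call a Bernoulli success a mark. If $a\to0$, $A\to\infty$ and $\rho$ is a small constant, this law is eventually admissible.

Su and Zhao (2026, Lemma 6.1) compute the effect of one mark in a related model. We use coordinates with about $a^{-2}$ marks.

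**Proposition 5.2.** *Let $2<q\le3$, $a\to0$ and $a\log n\to\infty$. If $\liminf a^3\log d/D_q>0$, then $\Delta_n(d,a)\to1$.*

*Proof.* For a small fixed $\gamma>0$, put
$$y^2=\gamma a^{-3}D_q,\qquad b=\sqrt a\,y,\qquad y_0=ab,\qquad A=\sqrt n/b,\qquad k=\lceil a^{-2}\rceil.$$
Each of $y^2$, $b^2$ and $y_0^2$ is $n^{(q-2)/q+o(1)}$, and $y_0^2=\gamma D_q=o(n^{1/3})$. Take $m=\lceil1/\{1-\Phi(y)\}\rceil$ and $m_0=\lceil1/\{1-\Phi(y_0)\}\rceil$. Then $mm_0\le d$ eventually. The expected number of marks at an index $j$ is
$$\mu=n\pi=\rho\gamma^{q/2}a^{-q}e^{-1/(2a)}\to0.$$
Since $v\le\mu/b^2$,
$$\max G=b_0+O_P(1/y_0),\qquad b_0=b+\sqrt{1-a}\,y_0.\tag{5.5}$$

Put $\Theta=k\log(k/\mu)=O(\log^3n)$. An index has exactly $k$ marks with probability at least $(1-o(1))e^{-\Theta}$. With probability tending to one, there are thus at least $\lfloor me^{-\Theta}/2\rfloor$ such indices. Among the first $\lfloor me^{-\Theta}/2\rfloor$ of them, select the $j$ with the largest normalized Gaussian sum. That sum equals $y-\Theta/y+O_P(1/y)$.

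Select also the $t$ with the largest normalized sign sum. By (6.2), that sum equals $y_0+O_P(1/y_0)$. For the selected pair, put $S_i=\sqrt{1-a}\,U_{it}+\sqrt a\,Z_{ij}$. Then
$$b':=\frac1{\sqrt n}\sum_iS_i=b_0-\frac{a\Theta}b+O_P(1/y_0)=b\{1+O_P(a)\}.$$

The factor $\sqrt{1+v}$ cancels in the ratio, so we omit it. The numerator divided by $\sqrt n$ is $b'+(k-\mu)/b$. The selection depends on the Gaussian column only through its mean. That column is therefore a fresh Gaussian sample shifted by $O_P(y/\sqrt n)$. It follows that $n^{-1}\sum_iS_i^2=1+O_P(n^{-1/2})$, and that the sum of the $S_i$ over the marked rows is $O_P(k)$. The squared denominator divided by $n$ is thus $1+k/b^2+O_P(n^{-1/2})$.

Since $ak/b\sim1/y_0$, expanding the ratio gives
$$T_{n,tj}=b'+\frac k{2b}+O_P(1/y_0)=b_0+\frac{ak}b\log\frac{\mu e^{1/(2a)}}k+O_P(1/y_0).$$
Here $\mu e^{1/(2a)}/k\asymp a^{2-q}\to\infty$. Hence $y_0(\max T_n-b_0)\to\infty$ in probability. Comparison with (5.5) proves the proposition. ∎

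### 5.3 Gaps of order at most $1/\log n$

For $q\ge3$, the next statement is contained in Theorem 2.1 of Su and Zhao (2026). Their zero-threshold test extends to every $q>2$.

**Proposition 5.3.** *Let $q>2$ and $a\log n=O(1)$. If $\liminf d/n^{(q-2)/2}>0$, then $\liminf\Delta_n(d,a)>0$.*

*Proof.* Use (5.4) with $m_0=1$ and $m=\lfloor\gamma n^{(q-2)/2}\rfloor\le d$. Pass to a subsequence on which $\sqrt{2a\log m}\to s<\infty$, and take $A=(s+1)\sqrt n$.

The total number of marks converges to a Poisson variable $P$ with positive mean. With probability tending to one, no index has two marks. The largest normalized numerator therefore converges in law to $Z+s+\mathbf 1\{P\ge1\}$, where $Z$ is an independent standard normal variable. Since $v\log m\to0$, the Gaussian maximum converges to $Z+s$. The event $\{T_n\le0\}$ depends only on the numerators, so its limiting probability is strictly smaller than that of $\{G\le0\}$. ∎

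## 6. Comparison inequalities and Gaussian boundary estimates

### 6.1 Standard inequalities

Besides Gaussian concentration and the inequalities of Slepian and Sudakov, we use three known results. Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017) states that a centered Gaussian $m$-vector with unit variances satisfies
$$\mathbb P\{|M_b(G)|\le h\}\le Ch\sqrt{\log(2m)}.\tag{6.1}$$
Under the quantile coupling of $J\sim\operatorname{Bin}(n,1/2)$ with a standard normal $Z$, Tusnády's inequality (Carter and Pollard, 2004) gives
$$|J-n/2-\sqrt n\,Z/2|\le1+Z^2/8.\tag{6.2}$$
Finally, let $J\sim\operatorname{Bin}(n,\pi)$ with $\pi\le1/2$, and put $\varsigma^2=n\pi(1-\pi)$. If $z\to\infty$ and $z^4/(n\pi)\to0$, Cramér's expansion, in the form of Su and Zhao (2026, Lemma 5.3), is
$$\log\mathbb P(J\ge n\pi+\varsigma z)=\log\{1-\Phi(z)\}+\frac{(1-2\pi)z^3}{6\varsigma}+o(1).\tag{6.3}$$

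### 6.2 The soft maximum under a correlation gap

**Lemma 6.1.** *Let $G$ be a centered Gaussian $m$-vector with unit variances and correlations at most $1-a$. If $y>0$ and $\beta a\ge10y$, then, for every $u$,*
$$\mathbb EH(w^\beta(u+G))\le\frac{10}{\beta a}\big\{y+\log(em)\,\mathbb E(\max G-y)_+\big\}.\tag{6.4}$$

*Proof.* Let $\phi(s)=s+s\log(1/s)$, so that $\sum_j\phi(w_j)=H+1\le\log(em)$. Integration by parts gives
$$\mathbb E\sum_j\phi(w_j)G_j=\beta\,\mathbb E\sum_jw_j\log\frac1{w_j}\Big(1-\sum_kR_{jk}w_k\Big)\ge\beta a\,\mathbb E\sum_jw_j(1-w_j)\log\frac1{w_j}.$$
The last sum is at least $H/5$. Indeed, at most one weight exceeds $1/2$, and its contribution to $H$ is at most the sum of the other weights. The left side is at most $y(\mathbb EH+1)+\log(em)\,\mathbb E(\max G-y)_+$. Rearranging proves (6.4). ∎

Note that $\beta(F_\beta-\max)=\log(1/\max_jw_j)\le H(w)$. In the setting of Section 3.2, apply (6.4) to each sign class with $y=2\sqrt L$. Each expected entropy is at most $2$. Combining the two classes and the zero coordinate costs at most $\log3$, so
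$$\mathbb E(F_\beta-\max)(u+G)\le6/\beta.\tag{6.5}$$

### 6.3 Counting coordinates near their thresholds

**Lemma 6.2.** *In the setting of Section 3.4, suppose $\mathbb P(G\le b)\ge\varepsilon$, and let $U$ be given by (3.13).*

*(i) If $\mathcal J$ contains all indices and $\lambda=\Lambda/a$ with $\Lambda\ge C_\varepsilon$, then, for every $c_0>0$,*
$$\limsup_n\mathbb P\{G\le b,\ U(G)>n^{c_0}\}\le C_\varepsilon/(c_0\Lambda).$$

*(ii) If $\mathcal J=\{j:b_j\ge\log^5n\}$ and $\lambda=1/a+16$, then $U(G)\mathbf 1\{G\le b\}=O_P(1/a)$.*

*Proof.* It suffices to treat one sign class. For $x\ge1$ and $t\ge0$, Gaussian concentration and Sudakov's inequality give
$$\mathbb P\Big\{\max_{j:b_j\le x}G_j>x+t\Big\}\le C_\varepsilon e^{-t^2/4},\qquad\#\{j:b_j\le x\}\le e^{C_\varepsilon x^2/a}.\tag{6.6}$$
With probability tending to one, $\max G\le2\sqrt L$. The indices with $b_j>4\sqrt L$ then contribute at most one to $U(G)$, and we discard them. All bounds on $U(G)$ below are on the event $\{G\le b\}$.

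*Part (i).* The indices with $b_j\le1$ contribute at most $e^{C_\varepsilon/a}=n^{o(1)}$. Split the others into $O(\log L)$ bands $x<b_j\le2x$, where $x=1,2,4,\dots$. In one band, the terms with $G_j\le0$ sum to at most one, by (6.6). The remaining terms sum to at most
$$\sum_{j:\,x<b_j\le2x}e^{\lambda x(G_j-b_j)/2}\le e^{H_x},$$
where $H_x$ is the entropy of the soft-maximum weights of $G-b$ on this band, at $\beta=\lambda x/2$. Lemma 6.1 with $y=3x$, together with (6.6), gives
$$\mathbb EH_x\le C_\varepsilon\Lambda^{-1}\big(1+a^{-1}xe^{-x^2/4}\big).$$
Thus $\mathbb E\sum_xH_x\le C_\varepsilon\Lambda^{-1}\log n$, and Markov's inequality proves (i).

*Part (ii), indices with $G_j\ge(1-a^2)b_j$.* We use the translation argument of Su and Zhao (2026, Lemma 3.5), with its constant optimized. Put $\alpha=a(1-a/2)$. For an integer $s\ge1$, let $E_{js}$ be the event that
$$G\le b,\qquad G_j\ge(1-a^2)b_j,\qquad\alpha(s-1)\le b_j(b_j-G_j)<\alpha s.$$
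It is empty unless $s\le3ab_j^2$.

Write $G_j=\langle v_j,Z\rangle$ and $c_j=s/b_j$, and translate $E_{js}$ by $c_jv_j$. Define $h_k(z)=c_k(\langle v_k,z\rangle-b_k)-c_k^2/2$. On the translated set, for $k\ne j$ in $\mathcal J$,
$$h_j>c_j^2(1/2-\alpha)=c_j^2(1-a)^2/2\ge c_kc_j(1-a)-c_k^2/2\ge h_k.$$
For fixed $s$, the translated sets are therefore disjoint. The translation multiplies the Gaussian density by at least $\exp\{-s-s^2/(2b_j^2)\}\ge e^{-(1+2a)s}$. Hence $\sum_j\mathbb P(E_{js})\le e^{(1+2a)s}$.

On $E_{js}$,
$$\lambda(b_j^2-G_j^2)/2\ge(1+16a)(1-a/2)^2(s-1)\ge(1+3a)(s-1).$$
The expected contribution of these indices is at most $e^4\sum_{s\ge1}e^{-as}\le e^4/a$.

*Part (ii), the other indices.* For integers $0\le z\le x$ with $1\le x\le4\sqrt L+1$, let $\mathcal N(x,z)=\#\{j:b_j\le x,\ G_{j,+}\ge z\}$ and $\bar x=x+\log n$. We claim that, with probability tending to one,
$$2a\log\mathcal N(x,z)\le\bar x^2-z^2\qquad\text{for all such }x,z.\tag{6.7}$$
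The proof is a rotation argument, as in Chatterjee, Dembo and Ding (2013).

Let $G'$ be an independent copy of $G$, and put $\varrho=z/\bar x$. Condition on a value of $G$ for which (6.7) fails at $(x,z)$. By Slepian's inequality, with probability at least $1/4$ some counted index has $G_j'\ge\sqrt{\bar x^2-z^2}-C$. For that index,
$$\varrho G_j+\sqrt{1-\varrho^2}\,G_j'\ge\bar x-C.$$
The vector $\varrho G+\sqrt{1-\varrho^2}\,G'$ has the law of $G$. By (6.6), the failure probability at $(x,z)$ is at most $n^{-2}$ for large $n$. There are $O(L)$ pairs $(x,z)$, which proves (6.7).

Now let $G_j<(1-a^2)b_j$, so that $b_j^2-G_{j,+}^2\ge a^2b_j^2$. Take $x=\lceil b_j\rceil$ and $z=\lfloor G_{j,+}\rfloor$. By (6.7),
$$u_j(G)\,\mathcal N(x,z)\le\exp\big\{-8a^2b_j^2+Ca^{-1}b_j\log n\big\}\le n^{-2},$$
since $a\ge1/\log n$ and $b_j\ge\log^5n$. At most $\mathcal N(x,z)$ indices correspond to each pair $(x,z)$. These indices therefore contribute $O(L/n^2)$ in total, which completes the proof. ∎
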